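\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{A short proof of well-posedness for the FENE dumbbell model\\ in Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
We give a short proof of the theorem of Luo and Yin that the FENE dumbbell model is locally well posed in $B^s_{p,r}$ for $s>1+\frac dp$ and $2\le p<\infty$. The stress is controlled by one integration by parts, and the Besov regularity of the polymer distribution follows from a recursion for its high-frequency tails. No paraproducts and no smoothing of the data are needed. The proof covers all $1\le r\le\infty$, and uniqueness requires no regularity in the elongation variable. One clause of the original statement needs a correction: we show that for $r>2$ the velocity gains a derivative in the Chemin--Lerner sense, but need not belong to $L^2_T(B^{s+1}_{p,r})$.
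\end{abstract}

\tableofcontents

\section{Introduction}
The subject of this paper is the Cauchy problem for the finitely extensible nonlinear elastic (FENE) dumbbell model \cite{Bird}:
\begin{equation}\label{fene}
\left\{
\begin{array}{l}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla P=\dv\tau,\qquad \dv u=0,\\[1ex]
\partial_t\psi+u\cdot\nabla\psi=\dv_R[-\nabla u\,R\psi+\nabla_R\psi+\psi\nabla_R\mathcal U],\\[1ex]
\tau=\int_BR\otimes\nabla_R\mathcal U\,\psi\,dR,\qquad (u,\psi)|_{t=0}=(u_0,\psi_0).
\end{array}\right.
\end{equation}
Here $u(t,x)$ is the velocity of a fluid of viscosity $\nu>0$ filling $\RR^d$, $d\ge2$, and $\psi(t,x,R)$ is the density of polymers whose elongation is $R$. The vector $R$ lies in the unit ball $B$, no flux crosses $\partial B$, and $\mathcal U(R)=-k\log(1-|R|^2)$ with $k>0$.

Let $\psi_\infty=e^{-\mathcal U}/\int_Be^{-\mathcal U}dR$ and $d\mu=\psi_\infty dR$, and let $\la\cdot,\cdot\ra$ be the scalar product of $L^2(\mu)$. Put
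\[
f=\frac{\psi}{\psi_\infty},\qquad \nabla_R^*g=-\frac{\dv_R(\psi_\infty g)}{\psi_\infty},\qquad L=\nabla_R^*\nabla_R=-\Delta_R+\frac{2k\,R\cdot\nabla_R}{1-|R|^2}.
\]
Then \eqref{fene} becomes
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\partial_tu-\nu\Delta u+\nabla P=\dv(\tau(f)-u\otimes u),\qquad\dv u=0,\\[1ex]
\partial_tf+u\cdot\nabla f+Lf=\nabla_R^*(\nabla u\,Rf),\\[1ex]
\tau(f)=\int_BR\otimes\nabla_R\mathcal U\,f\,d\mu,\qquad (u,f)|_{t=0}=(u_0,f_0).
\end{array}\right.
\end{equation}

\begin{defi}\label{def}
Let $\mathcal N$ be the space of polynomials $\phi(R)$ such that $1-|R|^2$ divides $R\cdot\nabla_R\phi$. For $\dv v=0$, we say that $f$ solves
\begin{equation}\label{lin}
\partial_tf+v\cdot\nabla f+Lf=\nabla_R^*g+h,\qquad f|_{t=0}=f_0,
\end{equation}
if for every $\phi\in\mathcal N$ we have, in the sense of distributions and with initial value $\la f_0,\phi\ra$,
\begin{equation}\label{weak}
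\partial_t\la f,\phi\ra+\dv(v\la f,\phi\ra)+\la f,L\phi\ra=\la g,\nabla_R\phi\ra+\la h,\phi\ra .
\end{equation}
A solution of \eqref{sys} satisfies its second line in this sense and its first line in the sense of distributions.
\end{defi}

The usual weak formulation \cite[Definition 1.1]{LY} has $\la\nabla_Rf,\nabla_R\phi\ra$ in place of $\la f,L\phi\ra$ and allows all $\phi\in C^\infty(\overline B)$. It implies \eqref{weak}. Indeed, for $\phi\in\mathcal N$, integration by parts over $|R|<\rho$ leaves a boundary term of size $(1-\rho)\int_{|R|=\rho}|f|\psi_\infty$, and this tends to zero along a sequence $\rho\to1$. Conversely, our solutions satisfy the usual formulation, by Proposition \ref{transport}. So Definition \ref{def} weakens neither existence nor uniqueness.

Local existence for dumbbell models goes back to Renardy \cite{Ren}. For the FENE potential, Jourdain, Leli\`evre and Le Bris \cite{JLL} and Zhang and Zhang \cite{ZZ} obtained local solutions under restrictions on $k$. Masmoudi \cite{M08} treated every $k>0$ in $H^s$, by solving the equation in $R$ along particle paths and bounding the stress with a Hardy-type inequality. Kreml and Pokorn\'y \cite{KP} developed a $W^{1,p}$ theory. The Besov result is the main theorem of Luo and Yin \cite[Theorem 2.1]{LY}. Their proof rests on a vector-valued paraproduct calculus with an eight-term commutator decomposition, on Gronwall estimates, and on a sequence of solutions with smoothed data. Z.~Luo, W.~Luo and Yin \cite{LLY} later used the same scheme, with Chemin--Lerner norms, to obtain bounds uniform in $\nu$ when $k(p-1)>1$.

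Our proof has two main points. First, one integration by parts shows that the stress is $L^{2p}$ in time, whereas the fluid equation only needs $L^2$. The coupling therefore carries a factor $T^{1/4}$. Second, we estimate the whole part of $f$ above frequency $2^j$. Its size $b_j$ is finite as soon as $f\in L^p$, and it satisfies
\[
b_j\le\beta_j+\varepsilon\,b_{j-2},
\]
where $\beta_j$ is controlled by the data and the velocity, and $\varepsilon$ is small. Since only a \emph{lower} index occurs on the right, this inequality proves the Besov regularity without assuming it. The product and commutator bounds behind it have two terms each. The resulting linear estimate, used at two levels of regularity, yields a contraction for the velocity alone.

Several ingredients are borrowed. The reduction along particle paths is from \cite{M08}, and the passage from $f$ to $|f|^{p/2}$ in the stress is from \cite{KP,LY}. For $p=2$ a multiplicative stress inequality is known; see \cite[Lemma 3.3]{LMY}. Meyer and Seis \cite{MS} used high-frequency tails for transport equations with Sobolev velocities. The kernel bound for the commutator is that of Friedrichs and DiPerna--Lions \cite{DL}. A fixed point in the velocity alone appears, for Galerkin approximations, in \cite{BCIP}, and contracting a bounded set in a weaker norm is Kato's device \cite{Kato}. The dimension count in Lemma \ref{unique} imitates the classical solution of the Dirichlet problem on a ball by polynomials.

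Section 2 states the results, Section 3 contains three elementary lemmas, and Section 4 treats the linear equations. The main theorem is proved in Section 5. Sections 6 and 7, which are not needed for it, give a blow-up criterion and the counterexample mentioned in the abstract.

\section{Notations and main results}
Fix $2\le p<\infty$ and $1\le r\le\infty$, and put $Z=L^p(\mu)$. The space $\mathcal L^p$ of \cite{LY} is defined by $\|\psi\|_{\mathcal L^p}=\|f\|_Z$, and we identify $\psi$ with $f$. For a function $a$ with numerical values or with values in $Z$, we write $\|a\|_q$ for its norm in $L^q(\RR^d)$ and $\|a\|_{\rho,q}$ for its norm in $L^\rho_T(L^q)=L^\rho(0,T;L^q)$.

Let $\chi$ be a smooth radial function, equal to $1$ for $|\xi|\le\frac34$ and to $0$ for $|\xi|\ge\frac43$. In the variable $x$ define
\[
S_j=\chi(2^{-j}D)\ \ (j\ge0),\qquad S_j=0\ \ (j<0),\qquad \Delta_j=S_{j+1}-S_j,\qquad H_j=I-S_j .
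\]
The norms of the Besov space $B^\sigma_{p,r}$ and of the Chemin--Lerner space $\widetilde L^\rho_T(B^\sigma_{p,r})$ are
\[
\|a\|_{B^\sigma_{p,r}}=\big\|(2^{j\sigma}\|\Delta_ja\|_p)_j\big\|_{\ell^r},\qquad
[a]_{\rho,\sigma}=\big\|(2^{j\sigma}\|\Delta_ja\|_{\rho,p})_j\big\|_{\ell^r}.
\]
The dissipation and the energy are
\[
\mathcal D(f)=\int_B\big|\nabla_R|f|^{\frac p2}\big|^2d\mu,\qquad
\mathcal E(f)=\|f\|_{\infty,p}+\Big(\int_0^T\!\!\int_{\RR^d}\mathcal D(f)\,dx\,dt\Big)^{\frac1p}.
\]
As in \cite{LY}, $E^\sigma_{p,r}(T)$ is the set of $f$ for which
\[
\|f\|_{E^\sigma_{p,r}(T)}=\Big\|\Big(2^{j\sigma}\Big(\int_0^T\!\!\int_{\RR^d}\mathcal D(\Delta_jf)\,dx\,dt\Big)^{\frac1p}\Big)_j\Big\|_{\ell^r}<\infty .
\]
The symbol $C_w$ refers to weak-$*$ continuity. All estimates are for $T\le1$, and constants $C$ depend only on $d,k,\nu,p$ and the regularity indices.

\begin{theo}\label{main}
Let $k>0$, $2\le p<\infty$, $1\le r\le\infty$ and $s>1+\frac dp$. Let $u_0\in B^s_{p,r}$ be divergence free and let $\psi_0\in B^s_{p,r}(\mathcal L^p)$. There is $T>0$, depending on the data only through a bound for their norms, such that \eqref{sys} has exactly one solution in $L^\infty_T(B^s_{p,r})\times L^\infty_T(B^s_{p,r}(\mathcal L^p))$. It belongs to
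\begin{gather*}
C([0,T];B^s_{p,r})\times C([0,T];B^s_{p,r}(\mathcal L^p))\quad\text{if }r<\infty,\\
C_w([0,T];B^s_{p,\infty})\times C_w([0,T];B^s_{p,\infty}(\mathcal L^p))\quad\text{if }r=\infty .
\end{gather*}
Furthermore $u\in\widetilde L^2_T(B^{s+1}_{p,r})$ and $\psi\in E^s_{p,r}(T)$. In particular $u\in L^2_T(B^{s+1}_{p,r})$ if $r\le2$.
\end{theo}

\begin{coro}\label{blow}
Suppose also that $r\ge p$. If the lifespan $T^*$ is finite, then
\[
\int_0^{T^*}\|u\|_{L^\infty}^2dt+\|\psi\|_{L^\infty_{T^*}(B^s_{p,r}(\mathcal L^p))}+\|\psi\|_{E^s_{p,r}(T^*)}=\infty .
\]
\end{coro}

\begin{prop}\label{counter}
For every $r>2$ there are data as in Theorem \ref{main} for which $u\notin L^2_T(B^{s+1}_{p,r})$, however small $T>0$ is.
\end{prop}

\begin{rema}
Theorem 2.1 of \cite{LY} assumes $r\ge p$ and asserts $u\in L^2_T(B^{s+1}_{p,r})$, without the tilde. By Proposition \ref{counter} that clause is false in its range except when $p=r=2$, where the two spaces coincide. Theorem \ref{main} contains this case and every other assertion of that theorem. Corollary \ref{blow} is the form of \cite[Theorem 2.2]{LY} that is argued there. We do not consider global existence for small data.
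\end{rema}

\section{Preliminaries}
\subsection{Product and commutator estimates}
Bernstein's inequalities \cite[Lemma 2.1]{BCD} come from Young's convolution inequality, so they also hold for $Z$-valued functions. They give
\begin{equation}\label{emb}
[\nabla a]_{\rho,\sigma}\le C[a]_{\rho,\sigma+1},\qquad \|a\|_{\rho,\infty}\le C[a]_{\rho,\sigma}\quad\text{if }\sigma>\tfrac dp .
\end{equation}
Since $H_j=\sum_{i\ge j}\Delta_i$, Young's inequality for sequences gives
\begin{equation}\label{tail}
\big\|(2^{j\sigma}\|H_ja\|_{\rho,p})_{j\in\mathbb Z}\big\|_{\ell^r}\le C[a]_{\rho,\sigma}\quad\text{if }\sigma>0 .
\end{equation}

\begin{lemm}\label{prod}
Let $Q_j$ be $H_j$ or $\Delta_j$. Let $a$ be scalar, $v$ a divergence-free vector field, and $b$ scalar or $Z$-valued. Then
\begin{align}
\|Q_j(ab)\|_p&\le C\big(\|a\|_\infty\|H_{j-2}b\|_p+\|H_{j-2}a\|_p\|b\|_\infty\big),\label{p1}\\
\|[v\cdot\nabla,Q_j]b\|_p&\le C\big(\|\nabla v\|_\infty\|H_{j-2}b\|_p+2^j\|H_{j-2}v\|_p\|b\|_\infty\big).\label{p2}
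\end{align}
\end{lemm}
\begin{proof}
Write $S=S_{j-2}$ and $H=H_{j-2}$. The functions $Sb$, $Sa\,Sb$ and $Sv\cdot\nabla Sb$ vanish if $j<2$, and otherwise have spectrum in $|\xi|\le\frac232^j$. Hence $Q_j$ annihilates them, and
\[
Q_j(ab)=Q_j(a\,Hb+Ha\,Sb),\qquad [v\cdot\nabla,Q_j]b=[v\cdot\nabla,Q_j]Hb-Q_j(Hv\cdot\nabla Sb).
\]
The first identity gives \eqref{p1}. In the second, use $\|\nabla Sb\|_\infty\le C2^j\|b\|_\infty$ for the last term. For the other term, if $K_i$ is the kernel of $S_i$, then
\[
[v\cdot\nabla,S_i]c(x)=\int(v(x)-v(y))\cdot\nabla K_i(x-y)\,c(y)\,dy .
\]
This has $L^p$ norm at most $C\|\nabla v\|_\infty\|c\|_p$, because $\int|z||\nabla K_i(z)|dz\le C$.
\end{proof}

From \eqref{emb}, \eqref{tail} and \eqref{p1} we obtain
\begin{equation}\label{alg}
[ab]_{2,\sigma}\le C[a]_{2,\sigma}[b]_{\infty,\sigma}\quad\text{if }\sigma>\tfrac dp .
\end{equation}

\subsection{The stress tensor}
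\begin{lemm}\label{stress}
We have $\|\tau(f)\|_{2,p}\le CT^{\frac14}\mathcal E(f)$.
\end{lemm}
\begin{proof}
Let $w=|R\otimes\nabla_R\mathcal U|=R\cdot\nabla_R\mathcal U$ and $F=|f|^{p/2}$. Note that $\dv_R(R\psi_\infty)=(d-w)\psi_\infty$, and that $w\in L^1(\mu)$ because $k>0$. Integrate $\dv_R(R\psi_\infty F^2)$ over $|R|<\rho$, drop the nonnegative boundary term and let $\rho\to1$. With H\"older's inequality this gives
\[
\Big(\int_Bw|f|\,d\mu\Big)^p\le C\int_BwF^2d\mu\le C\int_B\big(dF^2+2F|\nabla_RF|\big)d\mu .
\]
Integration in $x$ and the Cauchy--Schwarz inequality yield
\begin{equation}\label{stress1}
\|\tau(f)\|_p^p\le C\|f\|_p^p+C\|f\|_p^{\frac p2}\Big(\int_{\RR^d}\mathcal D(f)\,dx\Big)^{\frac12}.
\end{equation}
Squaring and integrating in time, we get $\|\tau(f)\|_{2p,p}\le C\mathcal E(f)$. The lemma follows by H\"older's inequality in time, since $\frac12-\frac1{2p}\ge\frac14$.
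\end{proof}
The proof bounds $\int_Bw|f|\,d\mu$ as well. So $\Delta_j\tau(f)=\tau(\Delta_jf)$ by Fubini's theorem whenever $\mathcal E(f)<\infty$.

\subsection{The operator $L$}
Let $V$ be the completion of $C^\infty(\overline B)$ for the norm $\|\phi\|_{L^2(\mu)}+\|\nabla_R\phi\|_{L^2(\mu)}$. For $\phi\in\mathcal N$ and $\theta\in V$ we have $\la L\phi,\theta\ra=\la\nabla_R\phi,\nabla_R\theta\ra$. We use the Poincar\'e inequality
\[
\|\theta\|_{L^2(\mu)}\le C\|\nabla_R\theta\|_{L^2(\mu)}\qquad(\theta\in V,\ \la\theta,1\ra=0),
\]
which follows from the uniform convexity of $\mathcal U$ \cite{BL}; see also \cite{M08}. By the Lax--Milgram lemma, $L$ then has a bounded, symmetric, nonnegative inverse $G$ on the mean-zero functions of $L^2(\mu)$. For $\phi\in\mathcal N$ it satisfies $GL\phi=\phi-\la\phi,1\ra$.

\begin{lemm}\label{unique}
Let $z\in L^2_T(L^2(\mu))$ and $W(t)=\int_0^tz\,dt'$. If $\la z,\phi\ra+\la W,L\phi\ra=0$ for all $\phi\in\mathcal N$ and almost all $t$, then $z=0$.
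\end{lemm}
\begin{proof}
Let $\mathcal P_n$ be the polynomials of degree at most $n$. Given $q\in\mathcal P_n$ with $q(0)=0$, we solve $R\cdot\nabla_R\phi=(1-|R|^2)q$ by dividing each homogeneous component of the right side by its degree. Then $\phi\in\mathcal N$, and $L\phi=-\Delta_R\phi+2kq$ is a mean-zero element of $\mathcal P_n$. The linear map $q\mapsto L\phi$ is injective, because $\la L\phi,\phi\ra=\|\nabla_R\phi\|^2_{L^2(\mu)}$. It acts between two hyperplanes of $\mathcal P_n$, so it is onto. Thus $L\mathcal N$ contains every mean-zero polynomial.

The choice $\phi=1$ shows that $z$ has mean zero. The hypothesis now reads $\la Gz+W,L\phi\ra=0$, so $W=-Gz$ by density of polynomials. Therefore $\frac d{dt}\la W,W\ra=-2\la Gz,z\ra\le0$, and $W=0$.
\end{proof}

\section{Linear problem and a priori estimates}
\subsection{The linear equation in $R$}
\begin{lemm}\label{ball}
Let $f_0\in Z$ and $g,h\in L^2_T(Z)$. Exactly one $f\in L^2_T(L^2(\mu))$ satisfies
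\begin{equation}\label{ode}
\la f(t),\phi\ra=\la f_0,\phi\ra+\int_0^t\big(\la g,\nabla_R\phi\ra+\la h,\phi\ra-\la f,L\phi\ra\big)dt'
\end{equation}
for all $\phi\in\mathcal N$ and almost all $t$. It lies in $C([0,T];Z)\cap L^2_T(V)$, and
\begin{equation}\label{energy}
\sup_{t\le T}\|f\|_Z+\Big(\int_0^T\mathcal D(f)\,dt\Big)^{\frac1p}\le C\big(\|f_0\|_Z+\|g\|_{L^2_T(Z)}+\|h\|_{L^2_T(Z)}\big).
\end{equation}
\end{lemm}
\begin{proof}
Uniqueness is Lemma \ref{unique}. The theorem of J.-L.~Lions \cite[Theorem 10.9]{Brezis} provides $f\in C([0,T];L^2(\mu))\cap L^2_T(V)$, bounded there by the data, with $\partial_tf\in L^2_T(V')$, $f(0)=f_0$ and
\begin{equation}\label{var}
\la\partial_tf,\phi\ra+\la\nabla_Rf,\nabla_R\phi\ra=\la g,\nabla_R\phi\ra+\la h,\phi\ra\qquad(\phi\in V).
\end{equation}
Define $\Phi$ by $\Phi''(z)=\min(|z|,n)^{p-2}$ and $\Phi(0)=\Phi'(0)=0$. As $\Phi''$ is bounded, we may take $\phi=\Phi'(f)$, and we obtain
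\[
\frac d{dt}\int_B\Phi(f)\,d\mu+\frac12\int_B\Phi''(f)|\nabla_Rf|^2d\mu\le\int_B\Big(\frac12\Phi''(f)|g|^2+|\Phi'(f)||h|\Big)d\mu .
\]
We have $\Phi''\le C\Phi^{1-2/p}$ and $|\Phi'|\le C\Phi^{1-1/p}$ uniformly in $n$, since scaling reduces both to $n=1$. By H\"older's inequality the finite number $Y=\sup_t\int_B\Phi(f)\,d\mu$ satisfies
\[
Y+\int_0^T\!\!\int_B\Phi''(f)|\nabla_Rf|^2d\mu\,dt\le C\big(\|f_0\|_Z^p+Y^{1-\frac2p}\|g\|_{L^2_T(Z)}^2+Y^{1-\frac1p}\|h\|_{L^2_T(Z)}\big).
\]
Young's inequality and monotone convergence as $n\to\infty$ give \eqref{energy}. For bounded data the estimate also holds with $p+1$ in place of $p$, so $f\in C([0,T];Z)$ by interpolation with $L^2(\mu)$. Such data are dense, and \eqref{energy} extends the continuity to all data.
\end{proof}

\subsection{The Fokker--Planck equation}
In this subsection $v\in L^\infty_T(W^{1,\infty})$ is divergence free.

\begin{prop}\label{transport}
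Let $f_0\in L^p(Z)$ and $g,h\in L^2_T(L^p(Z))$. Then \eqref{lin} has exactly one solution $f\in L^\infty_T(L^p(Z))$. It lies in $C([0,T];L^p(Z))$ and satisfies the usual weak formulation. With $C$ independent of $v$,
\begin{align}
\mathcal E(f)&\le C\big(\|f_0\|_p+\|g\|_{2,p}+\|h\|_{2,p}\big),\label{Ep}\\
\|f\|_{\infty,\infty}&\le C\big(\|f_0\|_\infty+\|g\|_{2,\infty}+\|h\|_{2,\infty}\big).\label{Einf}
\end{align}
\end{prop}
\begin{proof}
The flow $\gamma(t,y)$ of $v$ is bi-Lipschitz and preserves measure. Put $\tilde a(t,y)=a(t,\gamma(t,y))$. For locally integrable scalar functions, the equation $\partial_ta+\dv(va)=c$ with initial value $a_0$ is equivalent to $\tilde a=a_0+\int_0^t\tilde c\,dt'$. Apply this to \eqref{weak} for a countable basis of $\mathcal N$. It shows that $f$ solves \eqref{lin} if and only if, for almost every $y$, the function $\tilde f(\cdot,y)$ solves \eqref{ode} with data $f_0(y),\tilde g(\cdot,y),\tilde h(\cdot,y)$.

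The solution operator of Lemma \ref{ball} is linear and bounded, so it defines a unique and measurable $\tilde f$. Take the $L^p_y$ and $L^\infty_y$ norms of \eqref{energy}. This gives \eqref{Ep} and \eqref{Einf}, because Minkowski's inequality yields $\|\tilde g\|_{L^q_y(L^2_T(Z))}\le\|g\|_{2,q}$ for $q\ge2$, and likewise for $h$.

We have $\tilde f\in L^p_y(C([0,T];Z))$, and composition with $\gamma(t,\cdot)^{-1}$ is strongly continuous on $L^p(Z)$. Hence $f$ is continuous in time. Finally $\tilde f\in L^p_y(L^2_T(V))$ and $\gamma(t,y)-y$ is bounded, so $(1+|x|)^{-d}\nabla_Rf\in L^2(dt\,dx\,d\mu)$. Written in the variable $x$, \eqref{var} is then the usual weak formulation.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
For each $\sigma>\frac dp$ there is $\eta>0$ with the following property. Suppose that $\|\nabla v\|_{2,\infty}\le\eta$, that $[v]_{2,\sigma+1}<\infty$, and that
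\[
A=\|f_0\|_{B^\sigma_{p,r}}+[g]_{2,\sigma}+[h]_{2,\sigma}<\infty .
\]
Then the problem
\begin{equation}\label{FP}
\partial_tf+v\cdot\nabla f+Lf=\nabla_R^*(\nabla v\,Rf+g)+h,\qquad f|_{t=0}=f_0,
\end{equation}
has exactly one solution $f\in L^\infty_T(L^p(Z))$, and
\begin{equation}\label{keyest}
[f]_{\infty,\sigma}+\|f\|_{E^\sigma_{p,r}(T)}+T^{-\frac14}[\tau(f)]_{2,\sigma}\le CA\big(1+[v]_{2,\sigma+1}\big).
\end{equation}
\end{prop}
\begin{proof}
Treat $\nabla v\,Rf$ as a source in Proposition \ref{transport}. We have $\|\nabla v\,Rf\|_{2,q}\le\eta\|f\|_{\infty,q}$ for $q=p$ and $q=\infty$. For small $\eta$ the resulting map is thus a contraction in both norms $\|\cdot\|_{\infty,q}$. This gives a unique solution, and $\|f\|_{\infty,\infty}\le CA$ by \eqref{emb}.

Let $Q_j$ be $H_j$ or $\Delta_j$. Applying $Q_j$ to \eqref{weak}, we see that $Q_jf$ solves \eqref{lin} with the data
\[
Q_jf_0,\qquad Q_j(\nabla v\,Rf+g),\qquad Q_jh+[v\cdot\nabla,Q_j]f .
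\]
By \eqref{Ep} and Lemma \ref{prod},
\begin{align*}
\mathcal E(Q_jf)\le{}&C\eta\|H_{j-2}f\|_{\infty,p}+C\big(\|Q_jf_0\|_p+\|Q_jg\|_{2,p}+\|Q_jh\|_{2,p}\big)\\
&+CA\big(\|H_{j-2}\nabla v\|_{2,p}+2^j\|H_{j-2}v\|_{2,p}\big).
\end{align*}
So the numbers $b_j=\mathcal E(H_jf)+\mathcal E(\Delta_jf)$ are finite, and by \eqref{tail} they satisfy
\[
b_j\le\beta_j+C\eta\,b_{j-2}\quad(j\in\mathbb Z),\qquad \big\|(2^{j\sigma}\beta_j)_j\big\|_{\ell^r}\le CA\big(1+[v]_{2,\sigma+1}\big).
\]
Put $\Lambda_J=\|(2^{j\sigma}b_j)_{j\le J}\|_{\ell^r}$. This is finite, because $b_j=\mathcal E(f)$ for $j\le-2$ and $\sigma>0$. The recursion gives
\[
\Lambda_J\le CA\big(1+[v]_{2,\sigma+1}\big)+C4^\sigma\eta\,\Lambda_J .
\]
Choose $\eta$ so that $C4^\sigma\eta\le\frac12$, absorb the last term and let $J\to\infty$. This bounds the first two terms of \eqref{keyest}. Lemma \ref{stress}, applied to each $\Delta_jf$, bounds the third.
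\end{proof}

\subsection{The Stokes equations}
Let $\mathbb P$ be the Leray projector, and put
\[
\St(u_0,F)=e^{\nu t\Delta}u_0+\int_0^te^{\nu(t-t')\Delta}\,\mathbb P\dv F(t')\,dt',\qquad
\|u\|_{X^\sigma}=[u]_{\infty,\sigma}+[u]_{2,\sigma+1}.
\]

\begin{lemm}\label{stokes}
We have $\|\St(u_0,F)\|_{X^\sigma}\le C_0\big(\|u_0\|_{B^\sigma_{p,r}}+[F]_{2,\sigma}\big)$.
\end{lemm}
\begin{proof}
For $j\ge0$ the heat semigroup satisfies $\|e^{\nu t\Delta}\Delta_ja\|_p\le Ce^{-c4^jt}\|\Delta_ja\|_p$ \cite[Lemma 2.4]{BCD}. The same holds for $j=-1$, as $t\le1$. Since $\mathbb P$ is bounded on $L^p$, the function $u=\St(u_0,F)$ satisfies
\[
\|\Delta_ju(t)\|_p\le Ce^{-c4^jt}\|\Delta_ju_0\|_p+C2^j\int_0^te^{-c4^j(t-t')}\|\Delta_jF(t')\|_p\,dt' .
\]
Young's inequality in time gives $\|\Delta_ju\|_{\infty,p}+2^j\|\Delta_ju\|_{2,p}\le C(\|\Delta_ju_0\|_p+\|\Delta_jF\|_{2,p})$. Multiply by $2^{j\sigma}$ and take the $\ell^r$ norm.
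\end{proof}

\section{Local well-posedness}
We now prove Theorem \ref{main}. Fix $\sigma$ with $\frac dp<\sigma<s-1$. We use the linear estimates at level $s$ for boundedness, and at level $\sigma$ for contraction.

\subsection{Uniform bounds}
Let $M=C_0\|u_0\|_{B^s_{p,r}}+1$ and
\[
K=\{v:\ \dv v=0,\ \|v\|_{X^s}\le M\}.
\]
Every $v\in K$ satisfies $\|\nabla v\|_{2,\infty}\le CMT^{1/2}$. For small $T$, Proposition \ref{key} with $g=h=0$ therefore provides a solution $f_v$ of \eqref{FP}, and
\begin{equation}\label{bound}
[f_v]_{\infty,s}+\|f_v\|_{E^s_{p,r}(T)}+T^{-\frac14}[\tau(f_v)]_{2,s}\le C(1+M)\|f_0\|_{B^s_{p,r}} .
\end{equation}
Define $\Gamma v=\St(u_0,\tau(f_v)-v\otimes v)$. By Lemma \ref{stokes}, \eqref{alg} and \eqref{bound},
\[
\|\Gamma v\|_{X^s}\le C_0\|u_0\|_{B^s_{p,r}}+CT^{\frac14}(1+M)\|f_0\|_{B^s_{p,r}}+CT^{\frac12}M^2 .
\]
Hence $\Gamma$ maps $K$ into itself when $T$ is small.

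\subsection{Convergence}
Let $v_1,v_2$ be divergence free, and let $f_1,f_2$ solve \eqref{FP} with these velocities, with $g=h=0$ and with the same $f_0$. Assume only that the four functions have norm at most $M'$ in $L^\infty_T(B^s_{p,r})$. Since $\sigma+1<s$, their norms $[\,\cdot\,]_{\infty,\sigma+1}$ are at most $CM'$. So Proposition \ref{key} applies at level $\sigma$ once $T$ is small in terms of $M'$, and $\Gamma v_1,\Gamma v_2$ are defined.

Put $\delta v=v_1-v_2$. The difference $f_1-f_2$ solves \eqref{FP} with velocity $v_1$, zero initial value, and
\[
g=\nabla\delta v\,Rf_2,\qquad h=-\delta v\cdot\nabla f_2 .
\]
By \eqref{alg},
\[
[g]_{2,\sigma}+[h]_{2,\sigma}\le CM'\|\delta v\|_{X^\sigma},\qquad
[v_1\otimes v_1-v_2\otimes v_2]_{2,\sigma}\le CT^{\frac12}M'\|\delta v\|_{X^\sigma}.
\]
Thus \eqref{keyest} and Lemma \ref{stokes} give
\begin{equation}\label{contr}
\|\Gamma v_1-\Gamma v_2\|_{X^\sigma}\le CT^{\frac14}(1+M')^2\|v_1-v_2\|_{X^\sigma}.
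\end{equation}
On $K$, the bound \eqref{bound} supplies a value of $M'$ that does not depend on $T$. Also $K$ is closed in the Banach space $X^\sigma$, by Fatou's lemma for series. For small $T$ the contraction principle gives $u\in K$ with $\Gamma u=u$, and $(u,f_u)$ solves \eqref{sys}. Every condition imposed on $T$ involves only a bound for the norms of the data.

\subsection{Regularity}
Since $u\in K$, we have $u\in\widetilde L^2_T(B^{s+1}_{p,r})$. By Minkowski's inequality this space is contained in $L^2_T(B^{s+1}_{p,r})$ when $r\le2$. By \eqref{bound}, $f=f_u$ belongs to $E^s_{p,r}(T)$.

Each block $\Delta_ju$ is continuous in time with values in $L^p$, by the formula for $\St$. So is each $\Delta_jf$, by Proposition \ref{transport}. As $[u]_{\infty,s}$ and $[f]_{\infty,s}$ are finite, the series $\sum\Delta_ju$ and $\sum\Delta_jf$ converge uniformly in time, in $B^s_{p,r}$ if $r<\infty$ and in $L^p$ if $r=\infty$. This proves continuity in the first case. In the second, continuity in $L^p$ and boundedness in $B^s_{p,\infty}$ give weak-$*$ continuity.

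\subsection{Uniqueness}
Let $(u,f)$ be any solution bounded in $B^s_{p,r}$. On a short interval, Proposition \ref{key} at level $\sigma$ gives $f=f_u$ and $[\tau(f)]_{2,\sigma}<\infty$. The field $u-\Gamma u\in L^\infty_T(L^p)$ is divergence free. Its curl solves the heat equation with zero initial value, and so vanishes. Thus $u-\Gamma u$ is harmonic and in $L^p$, that is, $u=\Gamma u$.

By \eqref{contr} and the uniqueness in Proposition \ref{key}, two such solutions agree on an interval whose length depends only on their bounds. Both are continuous in $L^p$, so the argument can be repeated from the end of that interval until $[0,T]$ is covered. Theorem \ref{main} is proved.\qed

\section{Blow-up criterion}
\noindent\textbf{Proof of Corollary \ref{blow}.} Suppose that the sum is finite, and take all norms on $[t_0,t_1]$, where $T^*-1<t_0<t_1<T^*$. Apply \eqref{stress1} to $\Delta_jf$ and integrate in time. Since $r\ge p\ge2$,
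\[
[\tau(f)]_{2,s}\le[\tau(f)]_{p,s}\le C\big(\|f\|_{L^\infty_{T^*}(B^s_{p,r})}+\|f\|_{E^s_{p,r}(T^*)}\big)=:M_1 .
\]
Lemma \ref{stokes}, \eqref{tail} and \eqref{p1} give
\[
[u]_{\infty,s}\le C\big(\|u(t_0)\|_{B^s_{p,r}}+M_1+\|u\|_{2,\infty}[u]_{\infty,s}\big).
\]
For $t_0$ close to $T^*$ the last term is absorbed, uniformly in $t_1$. Then $(u,f)$ stays bounded in $B^s_{p,r}$ up to $T^*$, and Theorem \ref{main} continues it beyond $T^*$. This is a contradiction.\qed

\section{Time integrability of the velocity}
\noindent\textbf{Proof of Proposition \ref{counter}.} The argument is the classical trace method of real interpolation. Take $\psi_0=0$, so that $\psi=0$, and suppose that $u\in L^2_T(B^{s+1}_{p,r})$. Since $\partial_tu=\nu\Delta u-\mathbb P\dv(u\otimes u)$, the function
\[
m(t)=\|u(t)\|_{B^{s+1}_{p,r}}+\|\partial_tu(t)\|_{B^{s-1}_{p,r}}
\]
belongs to $L^2(0,T)$. For $4^{-j}\le T$, average the identity $u_0=u(t)-\int_0^t\partial_tu\,dt'$ over $0<t<4^{-j}$. This gives
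\[
2^{js}\|\Delta_ju_0\|_p\le2^j\int_0^{4^{-j}}m\,dt\le\sum_{i\ge j}2^{j-i}\|m\|_{L^2(4^{-i-1},4^{-i})}.
\]
The right side is in $\ell^2$, so $u_0\in B^s_{p,2}$.

Now let $a\ne0$ be a divergence-free Schwartz field with spectrum in $\frac43\le|\xi|\le\frac32$, and set
\[
u_0(x)=\sum_{j\ge1}j^{-\frac12}\,2^{j(\frac dp-s)}a(2^jx).
\]
Then $2^{js}\|\Delta_ju_0\|_p=j^{-1/2}\|a\|_p$ for $j\ge1$. Hence $u_0\in B^s_{p,r}$ for every $r>2$, but $u_0\notin B^s_{p,2}$.\qed

\end{document}
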